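# The Sobolev threshold p + 5/2 for the nonlinear Schrödinger equation holds for every power p > 1

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider
$$iu_t+\Delta u=F(u),\qquad u(0)=\phi,\qquad F(z)=\mu|z|^{p-1}z,\quad \mu=\pm1, \tag{NLS}$$
on $\mathbb R^d$, and put $s_c=\frac d2-\frac2{p-1}$. Unless $p$ is an odd integer, $F$ is not smooth, and this limits from above the exponents $s$ for which (NLS) is well posed in $H^s$.

**Previous results.** For $p<2$, the classical theory requires $s<p$ [CW, C]. Kato [K] reached $s=2$ by differentiating in time; see [CFH] for the critical case. Fractional time derivatives extend this to $s<2p$ [Pe, FH, W]; see [TW] for the critical case. The best results known to us are due to Pineau and Taylor [PT, Theorems 1.5, 1.12, 1.14]:

* (NLS) is locally well posed in $H^s(\mathbb R^d)$ if $\max\{0,s_c\}<s<\min\{2p+1,\,p+\frac52\}$.
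* If $d=1$, then $2p+1$ can be replaced by $3p$.
* If $p$ is not an odd integer and $s\ge\max\{s_c,p+\frac52\}$, some $C_c^\infty$ data have no $H^s$ solution.

This leaves the threshold undetermined for $1<p<\frac32$ when $d\ge2$, and for $1<p<\frac54$ when $d=1$. Finding it is posed as an open question in [PT]. We answer that question. In this range of powers we also obtain the critical endpoint $s=s_c$ and persistence of regularity.

**Theorem 1.** *Let $d\ge1$, $1<p<\frac32$, $2<s<p+\frac52$ and $s\ge s_c$.*

1. *Every $\phi\in H^s(\mathbb R^d)$ generates a maximal solution $u\in C((T_-,T_+);H^s)$. Solutions are unique in $C(I;H^s)$ on any interval $I\ni0$. If $\phi_n\to\phi$ in $H^s$ and $I\subset(T_-,T_+)$ is compact, then $u_n$ exists on $I$ for large $n$ and $u_n\to u$ in $C(I;H^s)$.*
2. *If also $\phi\in H^{s'}$ with $s<s'<p+\frac52$, then $u\in C((T_-,T_+);H^{s'})$.*
3. *If $s>s_c$, then $|T_\pm|$ is bounded below in terms of $\|\phi\|_{H^s}$. If $s_c<1$, it is bounded below in terms of $\|\phi\|_{H^1}$. The solution is global if $s_c<0$, or if $s_c<1$ and $\mu=1$.*

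Together with the results of [PT] listed above, this gives the threshold for all powers.

**Corollary 2.** *Let $d\ge1$, let $p>1$ not be an odd integer, and let $s>\max\{0,s_c\}$. Then (NLS) is locally well posed in $H^s(\mathbb R^d)$ if and only if $s<p+\frac52$.*

For example, if $p=\frac54$ and $d=23$, the earlier results give well-posedness in no Sobolev space. Theorem 1 gives it for $\frac72\le s<\frac{15}4$. We do not treat the endpoint $s=s_c$ for $p\ge\frac32$.

**The new idea.** The restriction $s<2p+1$ comes from estimating $s/2$ time derivatives of $F(u)$ at each fixed $x$. Indeed, $|t|^{p-1}t\in H^{s/2}_{\rm loc}$ only if $s<2p+1$.

However, time frequency $N^2$ is resonant only with spatial frequency $N$. We may therefore first average in $x$ at scale $1/N$, which weakens the singularity wherever $\nabla u$ is not small. At a zero of $u$ where $u_t\neq0$, *the equation forces $\Delta u\ne0$*, so $\nabla u$ is small only on a thin set nearby. Lemma 5 makes this quantitative, and a Campanato-type iteration over scales transfers it to rough solutions. The resulting estimate uses that $u$ is a solution, so we do not use Picard iteration.

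We also use Kato's time differentiation, the distinction between resonant and elliptic frequencies emphasized in [PT], and Tao's frequency envelopes (see [IT]). The proof of Theorem 1 relies only on standard Littlewood–Paley theory, Strichartz estimates [KT], and the conservation laws.

## 2. Preliminaries

From now on
$$\alpha=p-1\in(0,\tfrac12),\qquad \gamma=p+\tfrac52<4,\qquad s_+=\max\{0,s_c\},\qquad \mathcal L=i\partial_t+\Delta .$$

### Frequency notation

The letters $K,L,M,N$ denote dyadic numbers $\ge1$. Let $P_{\le N}$ have symbol $\chi(\xi/N)$, where $\chi$ is smooth, radial, equal to $1$ for $|\xi|\le1$, and zero for $|\xi|\ge2$. Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. We write $D^k$ for spatial derivatives of order $k$, and $\delta_hf=f(\cdot+h)-f$ for spatial differences.

Let $A_N$ be convolution with $N^d(1+N|x|)^{-d-1}$. Let $E_N$ be averaging over the dyadic cubes of side $1/N$. Then
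$$|P_{\le N}f|+|P_Nf|\lesssim A_N|f|\approx A_NE_N|f|. \tag{2.1}$$
If $\hat f$ is supported in $|\xi|\le2N$, then $|f(x')|\lesssim A_N|f|(x)$ whenever $|x'-x|\le\sqrt d/N$.

### Exponents

Define
$$b=\min\{p+1,\,2+\tfrac4d\},\qquad q=\frac b{b-1},\qquad m=pq,\qquad \frac\alpha a=1-\frac2b .$$
If $s_c\le0$, then $a=b=m=p+1$. If $s_c>0$, then $b=2(d+2)/d$ and $a=\alpha(d+2)/2$. In both cases $1<q<2<b\le m\le a$ and $m<2p$. Hölder's inequality gives
$$\big\||f|^\alpha w\big\|_q\le\|f\|_a^\alpha\|w\|_b,\qquad \|f\|_m^p\le\|f\|_a^\alpha\|f\|_b. \tag{2.2}$$

On $[0,T]\times\mathbb R^d$ with $T\le1$, the Strichartz estimates and Hölder's inequality in time give
$$\|w\|_S:=\|w\|_{L^\infty L^2}+\|w\|_{L^b_{t,x}}\lesssim\|w(0)\|_2+\|\mathcal Lw\|_{L^q_{t,x}+L^1L^2}. \tag{2.3}$$
Interpolating between $L^b_{t,x}$ and $L^\infty_{t,x}$ and using Bernstein's inequality,
$$\|P_Nw\|_{L^a_{t,x}}\lesssim N^{s_+}\|P_Nw\|_S. \tag{2.4}$$

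### A Hardy-type inequality

For vectors $z,y$ set
$$\Phi(z,y)=|y|^2(|z|+|y|)^{\alpha-1},\qquad \Theta=\Phi^{1/p},$$
with $\Phi(0,0)=0$. The function $\Phi$ is homogeneous of degree $p$, increasing in $|y|$, decreasing in $|z|$, and at most $|y|^p$. Since $p<2$, the function $\Theta$ is globally Lipschitz.

Let $F'$ be the real differential of $F$. Considering $|y|\le|z|/4$ and $|y|>|z|/4$ separately, we get
$$|F(z+2y)-2F(z+y)+F(z)|\lesssim\Phi(z,y),\qquad |F'(z+y)-F'(z)|\,|w|\lesssim\Phi(z,|y|+|w|). \tag{2.5}$$

The next lemma is a form of the gain of $1/r$ derivatives found by Bourdaud–Meyer [BM] and Oswald [O] for the map $f\mapsto|f|$.

**Lemma 3.** *Let $1\le r<\infty$ and $0<\rho<\rho_0:=1+1/\max\{r,2p\}$. For vector-valued $f\in L^r(\mathbb R^d)$ and $|h|\le1/N$,*
$$\|\Theta(f,\delta_hf)\|_r\lesssim\sum_L\min\{1,L/N\}^\rho\|P_Lf\|_r .$$

*Proof.* We first claim that, with $C$ independent of $K$,
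$$\Big(\frac1K\sum_{j=0}^{K-1}\Theta(z+jy/K,\,y/K)^r\Big)^{1/r}\le CK^{-\rho_0}\Theta(z,y).$$
By Hölder's inequality we may assume $r\ge2p$. If $|z|\ge2|y|$, each value of $\Theta$ on the left is $\lesssim K^{-2/p}\Theta(z,y)$, and $2/p>\rho_0$. Otherwise $\Theta(z,y)\approx|y|$, and $|z+jy/K|\ge|j-j_0||y|/K$ for some real $j_0$. The $j$th value is then at most
$$K^{-1}|y|(1+|j-j_0|)^{1-2/p}.$$
Since $r(2/p-1)\ge4-2p>1$, the claim follows.

Take $z=f(x)$ and $y=\delta_{Kh}f(x)$. For $0\le j\le K$,
$$|f(x+jh)-z-jy/K|\le C_K\sum_{0\le i<K}|\delta_h^2f(x+ih)|.$$
The claim, the Lipschitz property and translation invariance give, for every $h$,
$$\|\Theta(f,\delta_hf)\|_r\le CK^{-\rho_0}\|\Theta(f,\delta_{Kh}f)\|_r+C_K\|\delta_h^2f\|_r .$$
Fix $K$ with $CK^{-\rho_0}\le K^{-\rho}$ and iterate. Since the left side is always at most $2\|f\|_r$, we obtain
$$\|\Theta(f,\delta_hf)\|_r\lesssim\sum_{n\ge0}K^{-n\rho}\|\delta^2_{K^nh}f\|_r.$$
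Finally, use $\|\delta_h^2P_Lf\|_r\lesssim\min\{1,L|h|\}^2\|P_Lf\|_r$ and $0<\rho<2$. ∎

### Fixed-time estimates

Put $a_0=\max\{2,d\alpha/2\}$ and $\vartheta=\alpha/a_0$. Then $H^{s_+}\subset L^{a_0}$, $\vartheta<\frac14$ and $d\vartheta\le2$. In particular, $\|F(f)\|_2\lesssim\|f\|_{a_0}^\alpha\|f\|_{H^2}$. So for the solutions in Theorem 1, the equation holds in $C(I;L^2)$.

Given a nonincreasing sequence $\kappa=(\kappa_N)$, say that $f$ has *modulus* $\kappa$ if
$$N^{-2}\|P_{\le N}f\|_\infty^\alpha+\|P_Nf\|_{a_0}^\alpha+\|P_{>N}f\|_{a_0}^\alpha\le\kappa_N\quad\text{for all }N.$$
The constant sequence $C\|f\|_{a_0}^\alpha$ is always a modulus.

Call a bounded set $\mathcal B\subset H^\sigma$ *tight* if $\sup_{f\in\mathcal B}\|P_{>M}f\|_{H^\sigma}\to0$ as $M\to\infty$. Compact sets are tight, and so are bounded subsets of $H^{\sigma'}$ with $\sigma'>\sigma$. If $\sigma\ge s_+$, a tight set has a common modulus tending to zero. This follows from Sobolev embedding and
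$$N^{-2/\alpha}\|P_{\le N}f\|_\infty\lesssim(M/N)^{2/\alpha}\|f\|_{a_0}+\|P_{>M}f\|_{a_0}.$$

Let $f$ have modulus $\kappa$, and let $\tilde f$ be a translate of $f$ or of some $P_{\le N}f$. Splitting $\tilde f$ at frequency $M$ gives
$$|\tilde f|^\alpha\le V_1+V_2,\qquad\|V_1\|_\infty\lesssim\kappa_MM^2,\qquad\|V_2\|_{1/\vartheta}\lesssim\kappa_M. \tag{2.6}$$
The Hölder, Bernstein and Young inequalities then give
$$\big\||\tilde f|^\alpha w\big\|_r\lesssim\kappa_MM^2\|w\|_r\qquad(2\le r\le4,\ \operatorname{supp}\hat w\subset\{|\xi|\le2M\}), \tag{2.7}$$
$$\big\|A_M(|\tilde f|^\alpha|w|)\big\|_r\lesssim\kappa_MM^2\|w\|_r\qquad(2\le r<\infty,\ \text{any }w). \tag{2.8}$$

**Lemma 4.** *Let $f$ have modulus $\kappa$, let $2\le r\le4$, and let $0<\beta<p+2+\frac1r$. Write $L\wedge N=\min\{L,N\}$. Then*

(a) $\displaystyle\|P_{\le N}(F'(f)w)\|_r\lesssim\sum_L\kappa_{L\wedge N}(L\wedge N)^2\|P_Lw\|_r$;

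(b) $\displaystyle\|P_NF(f)\|_r+\|P_{\le N}F(f)-F(P_{\le N}f)\|_r\lesssim N^2\sum_L\kappa_{L\wedge N}\min\{1,L/N\}^\beta\|P_Lf\|_r$;

(c) $\|P_Nf\|_m^p\lesssim\kappa_NN^{2/q}\|P_Nf\|_2$.

*Proof.* For (a), write $w=\sum_L P_Lw$. Use (2.7) when $L\le N$ and (2.8) when $L>N$.

For (b), the case $N=1$ follows from (2.7) and (2.8). Let $N\ge2$ and $f_N=P_{\le N}f$. By (2.8),
$$\big\|A_N|F(f)-F(f_N)|\big\|_r\lesssim\kappa_NN^2\|P_{>N}f\|_r .$$
It remains to bound $P_NF(f_N)$ and $P_{>N}F(f_N)$. Both operators have even kernels of total mass zero, decaying rapidly at scale $1/N$. Thus both norms are $\lesssim\sup_{|h|\le1/N}\|\delta_h^2F(f_N)\|_r$. By (2.5),
$$|\delta_h^2F(f_N)|\lesssim\sum_{j=0}^2|f_N(\cdot+jh)|^\alpha|\delta_h^2f_N|+\Theta(f_N,\delta_hf_N)^p .$$
By (2.7), the first term has norm $\lesssim\sum_{L\le2N}\kappa_LL^2(L/N)^2\|P_Lf\|_r$. This suffices because $\beta<4$.

For the second term apply Lemma 3 in $L^{pr}$, choosing $\rho$ with $\beta-2<p\rho<p+\frac1r$. By Hölder's inequality in $L$, its norm is
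$$\lesssim\Big(\sum_{L\le2N}(L/N)^\rho\|P_Lf\|_{pr}\Big)^p\lesssim\sum_{L\le2N}(L/N)^{\beta-2}\|P_Lf\|_\infty^\alpha\|P_Lf\|_r .$$
Since $P_L=P_LP_{\le2L}$, we have $\|P_Lf\|_\infty^\alpha\lesssim\kappa_LL^2$. This proves (b).

For (c), define $m_0$ by $p/m_0=\vartheta+\frac12$. Hölder's inequality gives $\|P_Nf\|_{m_0}^p\le\kappa_N\|P_Nf\|_2$. The number $dp(1/m_0-1/m)$ equals $d\alpha/(2q)$ if $s_c\le0$, and $2/q$ if $s_c>0$. In both cases it lies in $(0,2/q]$, so Bernstein's inequality finishes the proof. ∎

## 3. The gain on a parabolic cell

For a $C^2$ function $U(t,x)$ put
$$W=(U_t,D^2U),\qquad \ell=\big(|U_t|/|W|\big)^{1/2}\le1,$$
$$\Psi_N[U]=\Phi\big(|U|+\ell N^{-1}|\nabla U|,\ N^{-2}|U_t|\big).$$
We set $\Psi_N[U]=0$ where $U_t=0$. Homogeneity and monotonicity give
$$\Psi_{N'}[U]\le\Psi_N[U]\le(N^{-2}|U_t|)^p\qquad(N'\ge N). \tag{3.1}$$

If $\tilde U$ is another function, let $\eta=|U-\tilde U|+N^{-1}|\nabla U-\nabla\tilde U|+N^{-2}|W-\tilde W|$. Then, pointwise,
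$$\Psi_N[U]\lesssim\Psi_N[\tilde U]+\eta^p. \tag{3.2}$$
If $N^{-2}|U_t|\le2\eta$, this follows from (3.1). Otherwise $|U_t|\approx|\tilde U_t|$ and $|W|\approx|\tilde W|$, so $\ell\approx\tilde\ell$. The sums $|U|+\ell N^{-1}|\nabla U|+N^{-2}|U_t|$ for the two functions are then comparable, which gives (3.2).

An *$N$-cell* is a set $Q=I'\times Q'$, where $I'$ is an interval with $N^{-2}\le|I'|\le4N^{-2}$ and $Q'$ is a dyadic cube of side $1/N$. We write $\operatorname{osc}_Qf$ for the diameter of $f(Q)$.

**Lemma 5.** *There are $C,\varepsilon_0>0$, depending only on $d$ and $p$, such that the following holds for all $K\ge4$. Let $Q$ be an $N$-cell, and suppose that*

(i) *$\operatorname{osc}_Qf<K^{-2}\inf_Q|f|$ for both $f=U_t$ and $f=W$;*

(ii) *$|\mathcal LU|\le\frac12|U_t|+\varepsilon_0N^2|U|$ at some point $(t_0,x_0)\in Q$.*

*Then*
$$\|E_N\Phi(U,N^{-2}U_t)\|_{L^q(Q)}\le C\|\Psi_N[U]\|_{L^q(Q)},\qquad\|\Psi_{KN}[U]\|_{L^q(Q)}\le CK^{-\gamma}\|\Psi_N[U]\|_{L^q(Q)} .$$

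*Proof.* All constants in this proof are independent of $K$.

**Reduction to a polynomial.** Let $\ell_0=\ell(t_0,x_0)$, $n=\lfloor1/\ell_0\rfloor$ and $y=N^{-2}|U_t(t_0,x_0)|$. By (i), $y>0$ and $\ell\approx1/n$ on $Q$.

Divide $Q'$ into $n^d$ equal cubes $Q''$. Fix a box $I'\times Q''$ with lower corner $(t_1,x_1)$, and set
$$V(t,x)=y^{-1}U\big(t_1+N^{-2}t,\ x_1+x/(nN)\big)$$
on $\mathcal R=[0,N^2|I'|]\times[0,1]^d$. Put
$$\omega=\frac{U_t}{|U_t|}(t_0,x_0),\qquad\Gamma=\frac{D^2U}{n^2|U_t|}(t_0,x_0).$$
Since $1\le(n\ell_0)^{-2}\le4$, we have $|\Gamma|\le4$. By (i), $|V_t-\omega|+|D^2V-\Gamma|\lesssim K^{-2}$ on $\mathcal R$. Define
$$Z(t,x)=\omega t+z+\zeta\cdot x+\tfrac12x\cdot\Gamma x,\qquad z=V(0,0),\quad\zeta=\nabla V(0,0).$$
Taylor's formula gives $|V-Z|\lesssim K^{-2}$. On the unit cube we have $\|\nabla f\|_\infty\lesssim\|f\|_\infty+\|D^2f\|_\infty$. Applying this at each time gives $|\nabla V-\nabla Z|\lesssim K^{-2}$.

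Let $\Sigma=1+|z|+|\zeta|$. Then $1+|Z|+|\nabla Z|\approx\Sigma$ on $\mathcal R$. In the new coordinates,
$$\Psi_N[U]\approx y^p\Sigma^{\alpha-1},\qquad\Phi(U,N^{-2}U_t)\approx y^p(1+|Z|)^{\alpha-1},$$
$$\Psi_{KN}[U]\lesssim y^pK^{-4}\big(|Z|+K^{-1}|\nabla Z|\big)^{\alpha-1}.$$
It therefore suffices to prove
$$\sup_t\int_{[0,1]^d}(1+|Z|)^{\alpha-1}dx\lesssim\Sigma^{\alpha-1}, \tag{3.3}$$
$$\iint_{\mathcal R}\big(|Z|+K^{-1}|\nabla Z|\big)^{2\alpha-2}\,dx\,dt\lesssim K^{1-2\alpha}\Sigma^{2\alpha-2}. \tag{3.4}$$
Indeed, summing (3.3) over the cubes $Q''$ gives $E_N\Phi(U,N^{-2}U_t)\lesssim E_N\Psi_N[U]$ on $Q$, and hence the first conclusion. The second follows on each box from (3.4) and Hölder's inequality, because $q\le2$ and $-4+\frac12-\alpha=-\gamma$.

**The polynomial estimates.** Let $\varphi$ be a function on an interval of length at most $4$, with $\operatorname{Re}(\nu\varphi')\ge\Lambda>0$ for some constant $\nu$ with $|\nu|=1$. Changing variables gives
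$$\int|\varphi|^{-\theta}\lesssim_\theta\Lambda^{-\theta}\quad(0<\theta<1),\qquad\int(|\varphi|+\lambda)^{2\alpha-2}\lesssim\Lambda^{-1}\lambda^{2\alpha-1}\quad(\lambda>0). \tag{3.5}$$
The second bound uses $\alpha<\frac12$. Fix a large $C_*=C_*(d)$. The following three cases are exhaustive.

*Case 1: $|z|\ge C_*\max\{|\zeta|,C_*\}$.* Then $|Z|\approx\Sigma$ on $\mathcal R$, and both bounds are immediate.

*Case 2: $|\zeta|\ge C_*$ and $|z|\le C_*|\zeta|$.* Choose $j$ with $|\zeta_j|\ge|\zeta|/\sqrt d$. On $\mathcal R$ we have $\operatorname{Re}(\bar\zeta_j\partial_jZ)/|\zeta_j|\gtrsim\Sigma$, and in particular $|\nabla Z|\gtrsim\Sigma$. Both bounds follow from (3.5) in the variable $x_j$, with $\Lambda\approx\Sigma$ and $\lambda\approx\Sigma/K$.

*Case 3: $|\zeta|<C_*$ and $|z|<C_*^2$.* Now $\Sigma\approx1$, so (3.3) is trivial. We claim that $|\Gamma|\gtrsim1$.

If $n\ge2$, then $|W|\ge4|U_t|$ at $(t_0,x_0)$. Hence $|D^2U|\ge\frac12|W|$ there, and $|\Gamma|\ge\frac12$. If $n=1$, the box is $Q$ itself, and hypothesis (ii) gives
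$$1\le|\operatorname{tr}\Gamma|+\tfrac12+C\varepsilon_0\Sigma.$$
The claim follows if $\varepsilon_0$ is small.

Since $\partial_tZ=\omega$ and $\nabla Z=\zeta+\Gamma x$ is independent of $t$, we can apply (3.5) in $t$. This bounds the left side of (3.4) by
$$CK^{1-2\alpha}\int_{[0,1]^d}|\zeta+\Gamma x|^{2\alpha-1}dx .$$
Some entry satisfies $|\Gamma_{ij}|\gtrsim1$, and $0<1-2\alpha<1$. So the last integral is bounded, by (3.5) applied to $\partial_iZ$ in the variable $x_j$. ∎

## 4. The a priori estimate

Fix $2<s_1<s_2<\gamma$. An *envelope* is a positive sequence with
$$2^{-s_2}c_N\le c_{2N}\le2^{-s_1}c_N.$$
Since $p>1$, we have $\gamma/p<2+\frac3{2p}$. We can therefore fix $\rho\in(1,1+\frac1{2p})$ with
$$s_2/p<1+\rho+1/p. \tag{4.1}$$
Because $m<2p$, Lemma 3 applies in $L^m$ with this $\rho$. Moreover,
$$s_2/p<1+\rho+2/m,\qquad s_2/p<2+\rho<p+2+1/m. \tag{4.2}$$

Let $J=P_{\le N_0}$, and consider
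$$\mathcal Lu=JF(u),\qquad u(0)=J\phi. \tag{4.3}$$
This is an ODE with a $C^1$ vector field on the space of $L^2$ functions with Fourier support in $|\xi|\le2N_0$. Its solution is $C^2$ in time and exists as long as its $L^2$ norm stays bounded. Write
$$v=u_t,\qquad g=F'(u)v,\qquad U_N=P_{\le N}u,$$
so that $\mathcal Lv=Jg$.

From now on, norms of functions of $(t,x)$ are taken over $[0,T]\times\mathbb R^d$. Define
$$X_N(T)=\|P_Nu\|_{L^\infty L^2}+N^{-2}\|P_Nv\|_S .$$
This is continuous in $T\ge0$ and vanishes for $N>2N_0$.

**Proposition 6.** *There is $C_0=C_0(d,p)\ge1$ with the following property. For every nonincreasing sequence $\kappa_N\to0$ there is $\varepsilon>0$, independent of $N_0$ and $\phi$, such that if*
$$T\le\varepsilon,\qquad\|u\|_a\le\varepsilon,\qquad u(t)\text{ has modulus }\kappa\text{ for }0\le t\le T,$$
*then every envelope $c$ with $X_N(0)\le c_N$ for all $N$ also satisfies $X_N(T)\le2C_0c_N$ for all $N$.*

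*Proof.* We will show that for any envelope $c$,
$$X_N(T)\le c_N\ \text{ for all }N\quad\Longrightarrow\quad X_N(T)\le C_0X_N(0)+\tfrac12c_N\ \text{ for all }N. \tag{4.4}$$
The proposition follows by applying (4.4) to $Bc$, where $B=\max_NX_N(T)/c_N<\infty$.

Assume the hypothesis of (4.4). Implicit constants may now depend on $\kappa,s_1,s_2$, but not on $N_0,T,\varepsilon,c,u$. We write $\kappa'_N$ for a nonincreasing sequence tending to zero, with the same permitted dependence, which may change from line to line. Such sequences arise from the fact that
$$\sum_L\kappa_{L\wedge N}^{\theta}\min\{L/N,N/L\}^{\delta}\to0\quad\text{as }N\to\infty\qquad(\theta,\delta>0).$$

Let $N_T$ be the dyadic number with $N_T^{-2}\le T<4N_T^{-2}$. Take $\varepsilon$ small enough that $N_T\ge2$ and $\kappa_{N_T}\le\varepsilon_0$.

### Step 1. Basic bounds

Lemma 4(a), Lemma 4(b) with $r=2$, and $2<s_1<s_2<\gamma<4$ give
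$$N^{-2}\|P_NF(u)\|_{L^\infty L^2}+N^{-4}\|P_{\le N}g\|_S\le\kappa_N'c_N. \tag{4.5}$$
Using $\mathcal Lv=Jg$, we deduce
$$N^{-2}\|P_{>N}v\|_b+N^{-4}\|D^2\partial_tU_N\|_b+N^{-4}\|\partial_t^2U_N\|_b\lesssim c_N. \tag{4.6}$$
By (4.3) and (2.8),
$$\|U_N\|_a+N^{-2}\|\partial_tU_N\|_a\lesssim\varepsilon. \tag{4.7}$$

Set $e_N=(\varepsilon^\alpha c_N)^{1/p}$ and $R_N=\mathcal LU_N-F(U_N)$. We claim
$$\|P_Nu\|_m+N^{-2}\|P_Nv\|_m\lesssim e_N\quad(\text{all }N),\qquad N^{-2}\|R_N\|_m\lesssim e_N\quad(N\le2N_0). \tag{4.8}$$
The bound for $v$ follows from (2.2) and (4.7).

Let $B'=\max_N\|P_Nu\|_m/e_N<\infty$. Lemma 4(b) with $r=m$ and $\beta=2+\rho$, together with (4.2), gives
$$N^{-2}\|P_NF(u)\|_m\le\kappa'_NB'e_N.$$
Since $\Delta u=JF(u)-iv$, it follows that $\|P_Nu\|_m\le(C+\frac12B')e_N$ for $N$ larger than some $N_*(\kappa)$. For $N\le N_*$, (2.2) and Bernstein's inequality give $\|P_Nu\|_m\lesssim e_N$ directly. Hence $B'\lesssim1$.

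Finally,
$$R_N=\big(P_{\le N}F(u)-F(U_N)\big)-P_{\le N}\sum_{N_0<L\le2N}P_LF(u).$$
For $N\le2N_0$ the sum has at most two terms, each with $L\approx N$. Lemma 4(b) completes the proof of (4.8).

### Step 2. The bad cells are negligible

In Steps 2–5 we assume $N_T\le N\le2N_0$. If there are no such $N$, these steps are not needed.

Partition $[0,T]\times\mathbb R^d$ into $N$-cells whose time intervals have length $T(N_T/N)^2$. Let $K\ge4$. Call a cell *bad* if $U=U_N$ violates (i) or (ii) of Lemma 5 on it. Let $\mathcal D_N$ be the union of the bad cells. We claim
$$N^{-2}\|U_t\|_{L^m(\mathcal D_N)}\lesssim_Ke_N. \tag{4.9}$$

We have $|\mathcal LU|\le|R_N|+\varepsilon_0N^2|U|$. So if (ii) fails on a cell, then $|U_t|\le2|R_N|$ throughout that cell. These cells are handled by (4.8).

Suppose (i) fails on $Q=I'\times Q'$ for some $f\in\{U_t,W\}$. Then $\sup_Q|f|\lesssim_K\operatorname{osc}_Qf$. Let $h_j$ be the $j$th coordinate vector divided by $N$. By Taylor's formula and the remark following (2.1), at every point of $Q$,
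$$\operatorname{osc}_Qf\lesssim\sum_j|\delta_{h_j}f|+G_1+G_2,\qquad G_1=N^{-2}A_N|D^2f|,\quad G_2=\int_{I'}A_N|f_t|\,dt .$$
Where $|f|\lesssim_K|\delta_{h_j}f|$, we have $|f|\lesssim_K\Theta(f,\delta_{h_j}f)$. Since $|U_t|\le|f|$, it follows that on $Q$,
$$|U_t|\lesssim_K\sum_j\Theta(f,\delta_{h_j}f)+G_1+\min\{|U_t|,G_2\}.$$

By (4.8), $\|P_Lf\|_m\lesssim L^2e_L$. Lemma 3 and (4.2) therefore give
$$N^{-2}\big(\|\Theta(f,\delta_{h_j}f)\|_m+\|G_1\|_m\big)\lesssim\sum_{L\le2N}(L/N)^{2+\rho}e_L\lesssim e_N .$$
By (4.6), $N^{-2}\|G_2\|_b\lesssim c_N$. Hence (2.2) and (4.7) give $N^{-2}\|\min\{|U_t|,G_2\}\|_m\lesssim e_N$. This proves (4.9).

### Step 3. Iteration over scales

Let $\psi_N=\|\Psi_N[U_N]\|_q$. By (3.2) and (4.8),
$$\psi_{N'}\le C\|\Psi_{N'}[U_N]\|_q+C_Ke_N^p\qquad(N\le N'\le KN), \tag{4.10}$$
with $C$ independent of $K$. Take $N'=KN$. Use Lemma 5 on the cells that are not bad, and use (3.1) and (4.9) on the bad cells. This gives
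$$\psi_{KN}\le C'K^{-\gamma}\psi_N+C_K\varepsilon^\alpha c_N,$$
with $C'$ independent of $K$.

Now fix $K$ so that $C'K^{-\gamma}\le\frac12K^{-s_2}$. Then
$$\frac{\psi_{KN}}{c_{KN}}\le\frac12\frac{\psi_N}{c_N}+C\varepsilon^\alpha .$$
Iterate from $N_T$, using (4.10) and (3.1) for the intermediate scales. We obtain $\psi_N/c_N\lesssim\psi_{N_T}/c_{N_T}+\varepsilon^\alpha$. The first conclusion of Lemma 5, together with (2.1) and (4.9), now yields
$$\|A_N\Phi(U_N,N^{-2}\partial_tU_N)\|_q\lesssim\psi_N+e_N^p\lesssim\Big(\frac{\psi_{N_T}}{c_{N_T}}+\varepsilon^\alpha\Big)c_N. \tag{4.11}$$

### Step 4. The initial scale

We claim that
$$\psi_{N_T}\lesssim(\kappa'_{N_T}+\varepsilon^\alpha)c_{N_T}. \tag{4.12}$$
Write $N=N_T$ and $U=U_N$. We have $|U_t|\lesssim|R_N|+|U|^p+|D^2U|$. Divide spacetime into three regions according to which term on the right is largest.

*Where $|U_t|\lesssim|R_N|$*, the contribution to $\psi_N$ is $\lesssim e_N^p$ by (3.1) and (4.8).

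*Where $|U_t|\lesssim|U|^p$*, we have $\Psi_N[U]\lesssim N^{-4}|U|^k$ with $k=p+2\alpha$. Now
$$\|P_Lu\|_{kq}^k\le\|P_Lu\|_\infty^{2\alpha}\|P_Lu\|_m^p\lesssim\varepsilon^\alpha L^4c_L .$$
Take $k$th roots and sum over $L\le N$, using $s_2<4$. This gives $N^{-4}\|U\|_{kq}^k\lesssim\varepsilon^\alpha c_N$.

*Where $|U_t|\lesssim|D^2U|$*, we have $|W|\approx|D^2U|$. Since $|U_t|=\ell^2|W|$ and $\ell^2\le\ell\le1$,
$$\Psi_N[U]^{1/p}\le\Theta(N^{-1}\nabla U,N^{-2}W)\lesssim N^{-1}\sum_j\Theta(\nabla U,\delta_{h_j}\nabla U)+N^{-3}A_N|D^3U| .$$
The second inequality uses Taylor's formula and the Lipschitz property of $\Theta$. By Lemma 3, the $L^m$ norm of the right side is
$$\lesssim\sum_{L\le2N}(L/N)^{1+\rho}\|P_Lu\|_m .$$
Here we use that $T\approx N^{-2}$. Lemma 4(c) gives
$$\|P_Lu\|_m\le T^{1/m}\|P_Lu\|_{L^\infty L^m}\lesssim(L/N)^{2/m}(\kappa_Lc_L)^{1/p}.$$
By (4.2), the sum is at most $(\kappa_N'c_N)^{1/p}$. This proves (4.12).

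### Step 5. High frequencies

Put $\eta=\kappa'_{N_T}+\varepsilon^\alpha$, which tends to zero with $\varepsilon$. Let $\tau_hf(t)=f(t+h)-f(t)$, with norms of such differences taken over $0\le t\le T-h$. We claim
$$N^{-2}\|P_N\tau_hg\|_q\lesssim\eta c_N\qquad(0<h\le N^{-2}). \tag{4.13}$$
Write
$$\tau_hg=F'(u(t+h))\,\tau_hv+(\tau_hF'(u))\,P_{>N}v+(\tau_hF'(u))\,\partial_tU_N .$$
By (4.6),
$$\|\tau_hv\|_b\le2\|P_{>N}v\|_b+h\|\partial_t^2U_N\|_b\lesssim N^2c_N.$$
So by (2.2), the first two terms have $L^q$ norm $\lesssim\varepsilon^\alpha N^2c_N$. For the third, (2.5) and the Lipschitz property of $\Theta$ give
$$N^{-2}|\tau_hF'(u)||\partial_tU_N|\lesssim\Phi(U_N,N^{-2}\partial_tU_N)+\big(|P_{>N}u|+|\tau_hP_{>N}u|+|\tau_hU_N-h\partial_tU_N|\big)^p .$$
We have $\|P_{>N}u\|_m\lesssim e_N$ by (4.8). By (4.6) and (4.7), the function $\tau_hU_N-h\partial_tU_N$ is $O(c_N)$ in $L^b$ and $O(\varepsilon)$ in $L^a$. It is therefore $O(e_N)$ in $L^m$. Now (4.13) follows from (2.1), (4.11) and (4.12).

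Take $h=N^{-2}/2$ and $\lambda=1-h/T\in[\frac12,1)$, and define
$$\tilde g(t)=\frac1h\int_{\lambda t}^{\lambda t+h}g(t')\,dt'\qquad(0\le t\le T).$$
The interval of integration contains $t$ and lies in $[0,T]$. Also $\partial_t\tilde g(t)=\lambda h^{-1}(\tau_hg)(\lambda t)$. Thus (4.13), (4.5) and Jensen's inequality give
$$\|P_N(g-\tilde g)\|_q+N^{-2}\|P_N\partial_t\tilde g\|_q+N^{-2}\|P_N\tilde g\|_S\lesssim\eta N^2c_N .$$
We remove the slowly varying part of the forcing through the identity
$$\mathcal L\big(P_Nv-\Delta^{-1}JP_N\tilde g\big)=JP_N(g-\tilde g)-i\Delta^{-1}JP_N\partial_t\tilde g .$$
By (2.3),
$$N^{-2}\|P_Nv\|_S\le C(d,p)X_N(0)+O(\eta)c_N.$$
Since $\Delta u=JF(u)-iv$, (4.5) gives a bound of the same form for $\|P_Nu\|_{L^\infty L^2}$.

### Step 6. Low frequencies

If $N<N_T$, then (2.3) with the $L^1L^2$ norm and (4.5) give
$$N^{-2}\|P_Nv\|_S\le C(d,p)X_N(0)+(N/N_T)^2\kappa_N'c_N .$$
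Also $\|P_Nu\|_{L^\infty L^2}\le X_N(0)+T\|P_Nv\|_S$, and $T\le N^{-2}$. The quantity $\sup_{N<N_T}(N/N_T)^2\kappa'_N$ tends to zero with $T$.

Steps 5 and 6 prove (4.4) for small $\varepsilon$. ∎

## 5. Proof of Theorem 1

By time reversal it suffices to consider $t\ge0$.

### Uniform bounds

Let $2<\sigma\le s<\gamma$ with $\sigma\ge s_c$. Choose $s_1,s_2$ with $2<s_1<\sigma\le s<s_2<\gamma$. Let $\mathcal B\subset H^\sigma$ be tight. For $0\ne\phi\in\mathcal B$, define the envelope
$$c_N=C_{\mathcal B}\sum_L\min\{(L/N)^{s_1},(L/N)^{s_2}\}\|P_L\phi\|_2 .$$
By Lemma 4(b) with a constant modulus, we can choose $C_{\mathcal B}$ so that the solution of (4.3) satisfies $X_N(0)\le c_N$ for all $N$ and $N_0$.

By Young's inequality for sequences, $(N^\sigma c_N)$ is bounded in $\ell^2$, with tails that are uniformly small over $\mathcal B$. If $\phi\in H^s$, then also $\|N^sc_N\|_{\ell^2}\lesssim\|\phi\|_{H^s}$.

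We claim that there is $T=T(\mathcal B)>0$ such that, for all $N_0$, the solution exists on $[0,T]$ and
$$X_N(T)\le2C_0c_N\quad\text{for all }N. \tag{5.1}$$
By continuity in $T$, it suffices to derive (5.1) from the same bound with $4C_0$. Under that assumption, all $u(t)$ lie in a fixed tight subset of $H^\sigma$. They therefore have a common modulus $\kappa_N\to0$ determined by $\mathcal B$. By Proposition 6, it remains to show that $\|u\|_a$ is uniformly small for small $T$.

If $s_c\le0$, then $H^1\subset L^a$, so $\|u\|_a\lesssim_{\mathcal B}T^{1/a}$.

If $s_c>0$, then $d>8$ and $\vartheta=2/d$. Write $P_{>M}u=\Delta^{-1}P_{>M}(JF(u)-iv)$. By (2.6) and the Hardy–Littlewood–Sobolev inequality,
$$\|\Delta^{-1}P_{>M}JF(u)\|_a\lesssim\kappa_M\|u\|_a.$$
For the term containing $v$, use the Littlewood–Paley inequality and (2.4). For $P_{\le M}u$, use Bernstein's inequality. We get
$$\|u\|_a\lesssim_{\mathcal B}T^{1/a}M^{d/2}+\Big(\sum_{N>M}N^{2s_c}c_N^2\Big)^{1/2}+\kappa_M\|u\|_a .$$
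Choose first $M$ large and then $T$ small. This proves (5.1), with $\|u\|_a$ as small as we wish.

### Existence

Let $\phi\in\mathcal B\cap H^s$. Let $u,u'$ solve (4.3) with cutoffs $J,J'$ at $N_0<N_0'$. Then
$$\mathcal L(u-u')=J'(F(u)-F(u'))+(J-J')F(u).$$
By (2.2), (2.3) and the smallness of the $L^a$ norms, the first term can be absorbed. By (4.5),
$$\|u-u'\|_S\lesssim\|(J-J')\phi\|_2+\sum_{N>N_0}N^2c_N\to0\quad\text{as }N_0\to\infty .$$
Together with (5.1), this gives convergence in $C([0,T];H^s)$. The limit solves (NLS) and satisfies $\|P_Nu\|_{L^\infty L^2}\le2C_0c_N$.

The same difference estimate gives $\|u-\tilde u\|_S\lesssim\|\phi-\tilde\phi\|_2$ for data in $\mathcal B$. Since the tails of the envelopes are uniformly small, $\phi\mapsto u$ is continuous from $\mathcal B$ to $C([0,T];H^\sigma)$.

### Uniqueness

Let $u,\tilde u\in C([0,T];H^s)$ have the same data, where $s>2$ and $s\ge s_c$. If $d\le4$, both are bounded, and Gronwall's inequality in $L^2$ shows that they agree.

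Let $d\ge5$. Put $w=u-\tilde u$ and $f=|u|+|\tilde u|$. Sobolev embedding gives $w\in L^2L^{2d/(d-2)}$. For $R\ge1$, the endpoint Strichartz estimate [KT] gives
$$\|w\|_{L^\infty L^2\cap L^2L^{2d/(d-2)}}\lesssim\Big(TR^\alpha+\|f^\alpha\mathbf 1_{f>R}\|_{L^\infty L^{d/2}}\Big)\|w\|_{L^\infty L^2\cap L^2L^{2d/(d-2)}} .$$
Since $f\in C([0,T];L^{a_0})$ and $a_0\ge d\alpha/2$, the second term in parentheses tends to zero as $R\to\infty$. Hence $w=0$ on a short interval. Iterating gives $w=0$ on $[0,T]$.

### The remaining assertions

Existence and uniqueness give a maximal solution.

Suppose $\phi_n\to\phi$ in $H^s$. Let $T^*$ be the supremum of the times $T'<T_+$ such that $u_n\to u$ in $C([0,T'];H^s)$. A convergent sequence is tight, so $T^*>0$. If $T^*<T_+$, choose $t_n\uparrow T^*$ so slowly that $\sup_{[0,t_n]}\|u_n-u\|_{H^s}\to0$. Then $u_n(t_n)\to u(T^*)$. Applying the local result to these data extends the convergence beyond $T^*$, a contradiction. This proves assertion 1.

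On a compact subinterval of $(T_-,T_+)$, the orbit of $u$ is compact, hence tight, in $H^s$. Apply the local result with $(s,s')$ in place of $(\sigma,s)$. It propagates $H^{s'}$ regularity in steps of uniform length, which proves assertion 2.

If $s>s_c$, choose $\sigma\in(\max\{2,s_c\},s)$. Balls of $H^s$ are tight in $H^\sigma$, which gives the first part of assertion 3.

Now let $s_c<1$. For the solution of (4.3), put $Y=\|u\|_S+\|\nabla u\|_S$. By (2.2)–(2.4), for every $M$,
$$Y\lesssim\|\phi\|_{H^1}+\|u\|_a^\alpha Y,\qquad\|u\|_a\lesssim\big(T^{1/a}M^{d/2}+M^{s_+-1}\big)Y .$$
A continuity argument gives $Y\lesssim\|\phi\|_{H^1}$ and makes $\|u\|_a$ as small as required, for a time depending only on $\|\phi\|_{H^1}$. Balls of $H^1$ are tight in $H^{s_+}$, so they have a common modulus tending to zero. Proposition 6 therefore gives (5.1), and hence an $H^s$ solution, for a time depending only on $\|\phi\|_{H^1}$.

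Finally, conservation of mass and energy [C] bounds the $H^1$ norm when $\mu=1$. Together with the Gagliardo–Nirenberg inequality, it also does so when $s_c<0$. This proves assertion 3. ∎

## 6. Sharpness

Non-existence for $s\ge\max\{s_c,p+\frac52\}$ is due to Pineau and Taylor [PT], building on [CDW]. We include a short version of their argument for $1<p<\frac32$.

Write $x=(x_1,x')$, omitting $x'$ if $d=1$. Let $\phi\in C_c^\infty$ be odd in $x_1$, with $\partial_1\phi(0,\cdot)\not\equiv0$. Suppose $u\in C([0,T];H^s)$ solves (NLS). The uniqueness proof above applies, so $u$ is odd in $x_1$.

Choose $\zeta\in C_c^\infty(\mathbb R^{d-1})$ with $\int F(\partial_1\phi(0,x'))\zeta\,dx'\ne0$, and set
$$G(x_1)=\int_0^T\!\!\int F(u(t,x_1,x'))\zeta(x')\,dx'\,dt.$$
Since $H^2(\mathbb R^d)\subset C^{1,1/2}(\mathbb R;L^2_{x'})$, we have $u(t,x_1,\cdot)/x_1\to\partial_1u(t,0,\cdot)$ in $L^2_{x'}$ as $x_1\to0$, uniformly in $t$. The map $F:L^2\to L^{2/p}$ is continuous. After decreasing $T$, it follows that $G(x_1)/x_1^p$ has a nonzero limit as $x_1\downarrow0$.

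On the other hand, integrating (NLS) in time shows that $G\in H^{p+1/2}(\mathbb R)$. By Sobolev embedding and density, $G'$ lies in the closure of $C_c^\infty$ in $C^{\alpha}$. Hence
$$G(x_1)=G(0)+G'(0)x_1+o(|x_1|^p),$$
a contradiction. The upper bound $p+\frac52$ in Theorem 1 is therefore optimal.
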